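\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}
\vspace{1in}
\begin{center}\Large{\bf Approximate Property Attribution and the Light Cone\\
in Relativistic Quantum Theory}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
State-vectors collapsed along the forward light cone remain reliable for attributing local and non-local properties when ``certain'' is relaxed to ``with probability at least $1-\epsilon$''. The worst-case probability of a false attribution is found exactly, for any family of surfaces. For $k$ entangled particles with $D$ states each, measured arbitrarily often, it is at most $\epsilon$ times a fixed polynomial in $k$, $D$ and $\ln(1/\epsilon)$ for all light cones together. For the unions of light cones proposed for non-local properties, it can be larger by a factor exponential in $k$.
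\end{abstract}
\newpage

The problem of where in space-time a state-vector collapses, studied in refs.\ \cite{HK,AA}, continues to attract attention (see refs.\ \cite{PPM,MOSW}). Part of that problem is to say which properties a system has. Finkelstein \cite{F} pointed out that collapse along the forward light cone supplies a single state from which both local and non-local properties can be read, provided that state is an exact eigenvector. However, imperfect measurements and dynamical collapse both leave small tails, and so the criterion used in collapse models asks only that a probability be very close to one \cite{BG,Myr}. With that criterion an attribution can be false. On any one surface this is unlikely, but a covariant rule makes attributions on a great many surfaces in the same run. In this note I ask how likely it is that any of them is false. I take no position on whether collapse is a physical process, and I assume the standard probabilities for all measurements.

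I will, first, find the exact worst-case probability of a false attribution, for an arbitrary family of surfaces. Second, I will evaluate it for the rules which have been proposed, and give examples in which the light-cone rule is almost never wrong while the rule of ref.\ \cite{G} is almost always wrong. Third, for entangled particles with finitely many states, I will obtain bounds which do not depend on the number of measurements at all. Finally, I will comment on some recent work.

Aharonov and Albert \cite{AA} associate with each space-like surface $\sigma$ the state $|\Psi(\sigma)\rangle$ collapsed by the measurements which precede $\sigma$. Let $\sigma(P)$ be the backward light cone of a point $P$, and $\sigma(P_1,\ldots,P_k)$ the boundary of the union of the pasts of $k$ points; as in ref.\ \cite{F}, I treat these as space-like surfaces. Ghirardi \cite{G} uses $\sigma(P)$ for the local properties of a particle at $P$, and $\sigma(P_1,P_2)$ for the joint properties of particles at $P_1$ and $P_2$. I will call this, with its evident extension to $k$ particles, ``the union rule''. The joint states of the ``polyperspective'' formalism \cite{PPM} are defined by the same union of pasts. Collapse along the forward light cone leads instead to what I will call ``the cone rule'' \cite{F}: as seen from $P$, all properties are read from $|\Psi(\sigma(P))\rangle$. Ref.\ \cite{F} shows that the union rule can attribute a property without attributing one of its logical consequences. The cone rule cannot do this, with or without tails, since it uses one state for both. Still, with exact eigenvectors neither rule ever attributes anything false. It is the tails which separate them in that respect.

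Let measurements be made at $N$ fixed space-time points. Each has finitely many outcomes, with collapse operators $K$ (not necessarily projections) satisfying $\sum K^\dagger K=1$, and may be chosen according to outcomes in its past. I use the interaction picture; operators at space-like separation commute. The state $|\Psi(\sigma)\rangle$ depends on $\sigma$ only through the set $S(\sigma)$ of measurement points on or before $\sigma$. Let $Q$ be a projection, local or not, which commutes with all the collapse operators; I will remove this restriction at the end. Imagine that $Q$ is measured after everything else, and call it true or false according to the result. Then $\langle\Psi(\sigma)|Q|\Psi(\sigma)\rangle$ is the conditional probability that $Q$ is true, given the outcomes in $S(\sigma)$. Fix $0<\epsilon\le\frac12$, and say that $Q$ is {\em attributed} on $\sigma$ if
\begin{equation}
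\langle\Psi(\sigma)|Q|\Psi(\sigma)\rangle\ge 1-\epsilon .
\end{equation}
The {\em error} of a family of surfaces is the probability that $Q$ is false and yet is attributed on at least one of them. The {\em width} $w$ of the family is the largest number of its sets $S(\sigma)$ of which none contains another.

\begin{description}
\item[$\alpha$] The error of a family of width $w$ is at most
\begin{equation}
q_w=\frac{w\epsilon}{1-\epsilon+w\epsilon}\le w\epsilon .
\label{qw}
\end{equation}
For every arrangement of the measurement points and every family, there is a system for which the error equals $q_w$.
\end{description}

The upper bound combines two classical tools, Ville's first-passage argument \cite{Ville} and Dilworth's theorem \cite{Dil}. By the latter, the sets $S(\sigma)$ can be divided into $w$ chains, each ordered by inclusion. Let $q$ be the probability that $Q$ is false. Classify the runs in which $Q$ is attributed on a given chain by the first set on which this happens and by the outcomes in that set. Membership in a class depends only on those outcomes, so within each class the odds of false to true are at most $\epsilon/(1-\epsilon)$. The error of one chain is therefore at most $\epsilon(1-q)/(1-\epsilon)$, and that of the family is at most
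\[
\min\{q,\; w\epsilon(1-q)/(1-\epsilon)\}.
\]
The largest value of this expression is $q_w$.

To attain it, choose sets $S_1,\ldots,S_w$ of the family, none containing another. Place a qubit at each measurement point, to be measured in the basis $|0\rangle,|1\rangle$, and let $|\chi_i\rangle$ have 0 on $S_i$ and 1 elsewhere. Add one more qubit, let $Q$ project it onto $|{\rm yes}\rangle$, and take
\[
|\Psi\rangle=\sqrt{1-q_w}\,|0\cdots0\rangle|{\rm yes}\rangle
+\sqrt{q_w/w}\,\sum_i|\chi_i\rangle|{\rm no}\rangle .
\]
If $Q$ is false, the outcomes are those of some $\chi_i$. Only the first term and the term $\chi_i$ are then compatible with the outcomes in $S_i$. Their weights are in the ratio $(1-\epsilon):\epsilon$, so $Q$ is attributed there. This proves $\alpha$.

The cones $\sigma(P)$ with $P$ on one world-line are nested, so that $w=1$. Thus an observer who follows the cone rule for ever, for a local or a non-local property, has error at most $\epsilon$. If $P$ ranges over the world-lines of $k$ particles, the error is at most $k\epsilon$.

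The union rule, applied to points of those same world-lines, behaves very differently. Take two particles of spin $j$, set $w=2j+1$, and prepare
\begin{equation}
|\Psi\rangle=\sqrt{1-q_w}\,|j,j\rangle+\sqrt{q_w}\,|{\rm singlet}\rangle ,
\label{spin}
\end{equation}
where $|m_1,m_2\rangle$ is labelled by the $z$ components. On each particle, measure in turn whether $m=-j$, whether $m=-j+1$, and so on up to $j-1$, the two sequences being space-like separated. Let $Q$ be the property $m_1+m_2=2j$. With probability $q_w$ the values found are $m$ and $-m$, for some $m$. Put $P_1$ just after the values below $m$ have been excluded for the first particle, and $P_2$ just after those below $-m$ have been excluded for the second. The only terms which survive on $\sigma(P_1,P_2)$ are $|j,j\rangle$, with weight $1-q_w$, and $|m,-m\rangle$, with weight $q_w/w$. So the union rule attributes $m_1+m_2=2j$ there. After all the measurements it attributes $m_1+m_2=0$. For $j\gg1/\epsilon$, it gives this conserved quantity two different values in nearly every run. The cone rule, on the same two world-lines, has error at most $2\epsilon$.

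One need not use large spins. Take an even number $k$ of spin-$\frac12$ particles, and measure each once along $z$, at mutually space-like points. Superpose the state with all spins up and the symmetric state with $k/2$ spins up, with weights $1-q_w$ and $q_w$, where now $w=\binom{k}{k/2}\ge2^k/\sqrt{2k}$. Whenever $k/2$ spins are found up, the union rule attributes ``all spins up'' on a surface preceded by just those $k/2$ measurements. For $k=350$ and $\epsilon=10^{-100}$, its error exceeds $0.999$.

It might be suspected that the cone rule does well only because I have confined $P$ to a few world-lines. The next statement allows $P$ to be anywhere.

\begin{description}
\item[$\beta$] The largest possible width, for the following families, is:

(i) between $N^{4-O(1/\sqrt{\log N})}$ and $(8eN)^4$, for the cones $\sigma(P)$ of all points of Minkowski space;

(ii) between $(n+1)^{k-1}/k$ and $(n+1)^{k-1}$, for the union rule with $k$ particles measured $n$ times each;

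(iii) $\binom{N}{\lfloor N/2\rfloor}$, for all space-like surfaces.
\end{description}
In the example with 350 spins, then, all the cones of space-time together have error below $10^{-84}$.

Part (iii) is Sperner's theorem \cite{Sp}, since any subset of $N$ mutually space-like points is some $S(\sigma)$. In (ii), a set $S(\sigma)$ is specified by $k$ counts between 0 and $n$. Sets agreeing in the first $k-1$ counts are nested, which gives the upper bound. If the $k$ sequences are mutually space-like, all counts occur. Sets with the same total are not nested, and one of the $kn+1$ totals is shared by at least $(n+1)^k/(kn+1)$ sets.

For the upper bound in (i), I use Warren's theorem \cite{War} in the form given in ref.\ \cite{GJ}: $p$ real polynomials of degree at most $d$ in $v\le p$ variables have at most $(8edp/v)^v$ patterns of signs, zero included. Whether a given point is in the past of $P$ is decided by the signs of two polynomials, of degree at most two, in the four coordinates of $P$. Hence backward cones cut at most $(8eN)^4$ different subsets from any $N$ points.

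For the lower bound I use a theorem of Pinchasi and Rote \cite{PR}, which rests on ref.\ \cite{Bal}: there are $n$ points $(a_i,b_i)$ in the plane from which half-planes cut $n^{2-O(1/\sqrt{\log n})}$ subsets, none containing another. After discarding at most half of these, and reflecting and perturbing if necessary, they have the form $\{i:b_i<u-a_iX\}$, with no case of equality. Define unit vectors
\[
{\bf n}_i=\Bigl(\kappa a_i,\,0,\,\sqrt{1-\kappa^2a_i^2}\Bigr),\qquad
{\bf n}_i'=\Bigl(0,\,\kappa a_i,\,-\sqrt{1-\kappa^2a_i^2}\Bigr),
\]
and place $N=2n$ measurements at the points $(b_i-L,-L{\bf n}_i)$ and $(b_i-L,-L{\bf n}_i')$. As $L\to\infty$, the condition that the first of these be in the past of $(t,{\bf x})$ becomes $b_i\le t-{\bf n}_i\cdot{\bf x}$, and similarly for the second. For any two of the half-planes, $(u,X)$ and $(u',X')$, take
\[
P=\Bigl(\frac{u+u'}2,\ \frac X\kappa,\ \frac{X'}\kappa,\ \frac{u'-u}2\Bigr).
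\]
As $\kappa\to0$, the right-hand sides of the two conditions tend to $u-a_iX$ and $u'-a_iX'$. So if $\kappa$ is small enough, and then $L$ large enough, the past of $P$ contains the first subset from the first group of measurements and the second subset from the second group. Distinct pairs give sets which are not nested. This squares the number of subsets, and completes the proof of $\beta$.

Statements $\alpha$ and $\beta$ say little about a system which is monitored almost continuously, since $N$ is then enormous. Without further assumptions nothing more can be said; indeed the example of eq.\ \ref{spin} is a relative of the divergent two-parameter martingale of Dubins and Pitman \cite{DP}. Cairoli's maximal inequality \cite{Cai}, which costs $k-1$ logarithms for $k$ parameters, needs an independence condition that the records of entangled particles do not in general satisfy. I will now show that a bound on the number of states can take the place of independence.

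So consider $k$ particles on given world-lines, each with at most $D$ states, prepared in any entangled state and not interacting with each other afterwards. Each undergoes any finite number of measurements. These act on that particle alone, need not commute with one another, and may be chosen according to its earlier outcomes. Let $\pi(n)$ be the largest number of different subsets which the surfaces of a family can cut from $n$ or fewer space-time points. Then, whatever the number of measurements:

\begin{description}
\item[$\gamma$] The error of all space-like surfaces together is at most
\begin{equation}
\epsilon\,[\,70\,D\ln(1+1/\epsilon)\,]^{k-1}.
\label{all}
\end{equation}
This is sharp, up to a factor depending only on $k$. For $k,D\ge2$ and $\epsilon\le D^{-2(k-1)}$, the union rule alone can have error at least $c_k\,\epsilon\,[D\ln(1/\epsilon)]^{k-1}$, with $c_k>0$.
\item[$\delta$] The error of any family is at most
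\begin{equation}
\epsilon\,[\,1+4e^6\,\pi(N_*)\,],\qquad N_*=k\,\lceil14k^2D\ln(1+k/\epsilon)\rceil .
\label{eff}
\end{equation}
In particular, the cones of all points of Minkowski space together have error at most
\begin{equation}
C\,\epsilon\,[\,k^3D\ln(1+k/\epsilon)\,]^4 ,
\label{cones}
\end{equation}
where $C$ is an absolute constant.
\end{description}
Thus the power of the logarithm grows with the number of particles for the union rule, but never exceeds four for the cone rule. Eq.\ \ref{cones} follows from eq.\ \ref{eff} and the bound $\pi(n)\le(8en)^4$ found above.

To prepare for the proofs, call an initial part $a$ of the list of outcomes on particle $j$ a {\em history}. Let $E_j(a)=K(a)^\dagger K(a)$, where $K(a)$ is the product of its collapse operators. Then
\begin{equation}
E_j(a)\ge0,\qquad E_j(\emptyset)=1,\qquad E_j(a)=\sum_xE_j(ax),
\label{tree}
\end{equation}
where $x$ is the next outcome. For a $k$-tuple of histories ${\bf a}$, write $E({\bf a})=\bigotimes_jE_j(a_j)$. A tuple of complete histories is a {\em record}. Put
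\[
W=(1-Q)|\Psi\rangle\langle\Psi|(1-Q),\qquad \rho=W+Q|\Psi\rangle\langle\Psi|Q .
\]
Since $Q$ commutes with the collapse operators, the probability of ${\bf a}$ is $\Tr\rho E({\bf a})$, and the probability of ${\bf a}$ with $Q$ false is $\Tr WE({\bf a})$. If ${\bf a}$ lists the outcomes before a surface, $Q$ is attributed there just when
\begin{equation}
\Tr WE({\bf a})\le\epsilon\Tr\rho E({\bf a}).
\label{attr}
\end{equation}
I will use only eqs.\ \ref{tree} and \ref{attr}, together with $0\le W\le\rho$ and $\Tr\rho=1$.

The main point is that the history of one particle can be divided into a small number of stages, within each of which little is learned. The use of a determinant to count such stages is borrowed from the theory of sequential estimation (see ref.\ \cite{APS}). Let $\tau$ be a density matrix for one particle, and compress all its operators to the support of $\tau$. I may take that support to have dimension $D$, since a smaller dimension only improves the bounds. Give the histories the probabilities $\mu(a)=\Tr\tau E(a)$, and discard those with $\mu(a)=0$, for which $E(a)=0$. For $\eta>0$ define
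\begin{equation}
Y(a)=\frac{E(a)}{\mu(a)}+\eta .
\end{equation}
By eq.\ \ref{tree}, $Y$ is a martingale: its $\mu$-average over any complete set of mutually exclusive continuations of $a$ is $Y(a)$. Now fix $\theta>0$. Stage 0 begins with the empty history. A stage which began with $b$ contains the successive continuations $a$ for as long as
\begin{equation}
e^{-\theta}Y(b)\le Y(a)\le e^{\theta}Y(b),
\label{stage}
\end{equation}
and the first history to violate this begins the next stage. If $\nu$ is the number of changes of stage in a complete history, I claim that
\begin{equation}
\langle z^\nu\rangle_\mu\le(1+1/\eta)^{1/2},\qquad z=[\cosh(\theta/2)]^{1/D}.
\label{count}
\end{equation}

To see this, let $\Delta=(\det Y)^{1/2D}$. Let a stage begin with $b$, and let $c$ be the history which begins the next stage, or the complete history if there is none. Consider the $2D$ numbers consisting of the eigenvalues of $Y(b)^{-1/2}Y(c)Y(b)^{-1/2}$ and $D$ ones. Their geometric mean is $\Delta(c)/\Delta(b)$. Their arithmetic mean has average 1, given $b$, by the martingale property. If $c$ begins a new stage, some eigenvalue $\lambda$ has $|\ln\lambda|>\theta$. Replacing $\lambda$ and one of the ones by two copies of $(1+\lambda)/2$ leaves the arithmetic mean unchanged, and multiplies the product by
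\[
(1+\lambda)^2/4\lambda\ge\cosh^2(\theta/2).
\]
So in that case the arithmetic mean is at least $z\Delta(c)/\Delta(b)$, and in every case it is at least $\Delta(c)/\Delta(b)$. Applying this to one stage after another shows that the average of $z^\nu\Delta$ over complete histories is at most $\Delta(\emptyset)=(1+\eta)^{1/2}$. Since $\Delta\ge\eta^{1/2}$, eq.\ \ref{count} follows.

I now prove eq.\ \ref{all}. Let $\Lambda=D\ln(1+1/\epsilon)$, which exceeds 1. For any operators with $0\le\epsilon W\le R$, call a tuple {\em bad} if $\Tr WE({\bf a})\le\Tr RE({\bf a})$. I will show by induction on $k$ that
\begin{equation}
\sum_{\bf x}\Tr WE({\bf x})\le(70\Lambda)^{k-1}\Tr R ,
\label{ind}
\end{equation}
where the sum is over records which continue some bad tuple. Eq.\ \ref{all} is the case $R=\epsilon\rho$. For $k=1$, the bad histories with no bad predecessor are mutually exclusive, so the sum is at most $\Tr R$.

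For $k>1$ and $R\ne0$, form the stages of particle 1, with $\eta=\epsilon$, $\theta=\ln2$, and $\tau$ the reduced state of $R/\Tr R$. Compressing to the support of $\tau$ changes no traces with $R$ or $W$. By eq.\ \ref{count} and Jensen's inequality, the average number of stages is
\begin{equation}
\sum_b\mu(b)=1+\langle\nu\rangle_\mu\le1+\frac{\Lambda}{\ln(9/8)}\le10\Lambda ,
\label{mean}
\end{equation}
where $b$ runs over the histories which begin a stage. For each such $b$, define operators on the other particles by
\[
W_b=\Tr_1[\,W\,Y(b)\,],\qquad R_b=\Tr_1[\,R\,(4Y(b)+2-2\epsilon)\,].
\]
They satisfy $0\le\epsilon W_b\le R_b$. Since $\Tr\tau Y(b)=1+\epsilon$, we also have $\Tr R_b=(6+2\epsilon)\Tr R\le7\Tr R$. Suppose that $(a,{\bf a}')$ is bad, with $a$ in the stage begun by $b$, and put $F=E({\bf a}')$. Using in turn eq.\ \ref{stage}, then badness and $\epsilon W\le R$, and then eq.\ \ref{stage} again,
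\begin{align*}
\Tr W_bF&\le2\Tr W[(Y(a)-\epsilon)\otimes F]+2\epsilon\Tr W[1\otimes F]\\
&\le2\Tr R[(Y(a)-\epsilon)\otimes F]+2\Tr R[1\otimes F]\\
&\le\Tr R_bF .
\end{align*}
So ${\bf a}'$ is bad for the pair $W_b,R_b$. Now $E_1(b)\le\mu(b)Y(b)$. Therefore, by the inductive hypothesis, the records which continue a bad tuple with its first history in this stage contribute at most $\mu(b)(70\Lambda)^{k-2}\cdot7\Tr R$. Summing over $b$ with eq.\ \ref{mean} gives eq.\ \ref{ind}.

For the lower bound in $\gamma$, label the states of each particle $1,\ldots,D$. As in $\beta$(ii), there is a set $H$ of vectors in $\{1,\ldots,D-1\}^k$, all with the same sum, whose size $w$ lies between $(D-1)^{k-1}/k$ and $(D-1)^{k-1}$. Take
\[
|\Psi\rangle=\frac1{\sqrt2}\,|D,\ldots,D\rangle+\frac1{\sqrt{2w}}\sum_{h\in H}|h\rangle ,
\]
and let $Q$ project onto the first term. Put $\ell=\lceil\log_2(1/w\epsilon)\rceil$. Each particle is measured in rounds $i=1,\ldots,D-1$, the $k$ sequences being mutually space-like. Round $i$ consists of $\ell$ imperfect tests for the state $i$, followed by one perfect test. The imperfect test has the operator $2^{-1/2}|i\rangle\langle i|$ for a click, and $1-(1-2^{-1/2})|i\rangle\langle i|$ otherwise.

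In the branch $h$, particle $j$ first clicks in round $h_j$. Let $r_j$ be the number of tests of that round before the click; each value $r\le\ell$ has probability at least $2^{-r-1}$. If $\sum_jr_j=\ell$, place each $P_j$ just before the first click on particle $j$. Every other $h'\in H$ has some $h_j'<h_j$, and so is excluded on $\sigma(P_1,\ldots,P_k)$. The odds of false to true there are $2^{-\ell}/w\le\epsilon$, and $Q$ is attributed. The error is thus at least
\[
\frac12\binom{\ell+k-1}{k-1}2^{-\ell-k}\ \ge\ \frac{w\epsilon\,\ell^{k-1}}{2^{k+2}(k-1)!}.
\]
When $\epsilon\le D^{-2(k-1)}$ we have $\ell\ge\frac12\log_2(1/\epsilon)$, and this completes the proof of $\gamma$.

To prove $\delta$, I form stages for all the particles at once, with $\eta=\epsilon/k$, $\theta=1/k$, and $\tau_j$ the reduced states of $\rho$. Then $\mu_j$ is the actual distribution of the histories of particle $j$.

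It helps first to arrange that $Y_j$ moves in small steps; call a step {\em small} if the new and old values are related as in eq.\ \ref{stage}. Imagine that, before each outcome $x$ is announced, a random device issues $r$ independent hints $y$, drawn from the same set of outcomes with probabilities proportional to $e^\theta$ for $y=x$ and to 1 otherwise. Count each hint as a step of the history, located at the same space-time point as the measurement, and weight the operators $E_j$ with the probabilities of the hints. Eq.\ \ref{tree} still holds. The error is unchanged, because any surface is preceded by all of the steps of a measurement or by none of them.

In the middle of a measurement, $E_j$ is a positive combination of the operators for the possible outcomes. One more hint multiplies each coefficient by $p$ or $pe^\theta$, for a fixed $p$. Both $E_j$ and $\mu_j$ are then multiplied by factors between these limits, so every hint is a small step. As $r\to\infty$, the hints identify $x$ with probability tending to one, and the value of $Y_j$ before the announcement approaches its value afterwards. Since $Y_j\ge\eta$, and the original histories are finite in number, the probability that any step fails to be small tends to zero. The bound I obtain will not depend on $r$, so these runs may be ignored.

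Let $s=\lceil14k^2D\ln(1+k/\epsilon)\rceil$. Since $\ln\cosh(1/2k)\ge1/9k^2$, eq.\ \ref{count} and Markov's inequality show that the probability of some particle changing stage $s$ or more times is at most
\begin{equation}
k\,(1+k/\epsilon)^{1/2}\,e^{-s/9k^2D}\le\epsilon .
\label{many}
\end{equation}

For the remaining runs, write $\mu({\bf a})=\prod_j\mu_j(a_j)$ and $Y({\bf a})=\bigotimes_jY_j(a_j)$, and let $Y^{(j)}$ be $Y$ with its $j$th factor replaced by 1. The product distribution $\mu$ is only an aid to calculation; the actual histories are correlated. Define
\begin{equation}
f({\bf a})=\Tr WY({\bf a}),\qquad
g({\bf a})=\Tr\rho\Bigl[\epsilon Y({\bf a})+\eta\sum_jY^{(j)}({\bf a})\Bigr].
\end{equation}
Changing one factor at a time gives
\[
E/\mu\le Y\le E/\mu+\eta\sum_jY^{(j)} .
\]
Hence $\Tr WE\le\mu f$ always, and $f\le g$ wherever eq.\ \ref{attr} holds. Also $g$ is a martingale in each history separately, so its $\mu$-average over records is
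\begin{equation}
g(\emptyset)=\epsilon(1+\eta)^k+k\eta(1+\eta)^{k-1}\le4\epsilon .
\label{mass}
\end{equation}

Fix stage numbers ${\bf n}=(n_1,\ldots,n_k)$, each less than $s$. In any record, let $c_j$ be the history which begins stage $n_j+1$ of particle $j$, or its complete history if there is none. Let $B_{\bf n}$ be the set of records for which all steps up to ${\bf c}$ are small, and for which $Q$ is attributed on some surface of the family whose tuple ${\bf a}$ has each $a_j$ in stage $n_j$. Such an $a_j$ is an initial part of $c_j$, so membership in $B_{\bf n}$ is decided by ${\bf c}$. Moreover $Y_j(a_j)$ is within a factor $e^\theta$ of the value at the beginning of the stage, and $Y_j(c_j)$ is within a factor $e^{2\theta}$ of it. Since $k\theta=1$, it follows that on $B_{\bf n}$
\[
f({\bf c})\le e^3f({\bf a})\le e^3g({\bf a})\le e^6g({\bf c}).
\]
The probability that $Q$ is false and the record is in $B_{\bf n}$ is therefore
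\begin{equation}
\sum_{{\bf c}\in B_{\bf n}}\Tr WE({\bf c})\le e^6\sum_{{\bf c}\in B_{\bf n}}\mu({\bf c})g({\bf c})
=e^6\sum_{{\bf x}\in B_{\bf n}}\mu({\bf x})g({\bf x}),
\label{Bn}
\end{equation}
where the last sum is over records, and the equality is the martingale property.

Now fix a record, and mark the points at which each particle makes its first $s$ changes of stage. There are at most $ks=N_*$ marked points. The stage numbers of a surface, when less than $s$, are determined by which marked points precede it. So the record belongs to at most $\pi(N_*)$ of the sets $B_{\bf n}$. Summing eq.\ \ref{Bn} over ${\bf n}$ and using eq.\ \ref{mass} gives at most $4e^6\epsilon\,\pi(N_*)$. Every false attribution in the remaining runs has been counted, and adding eq.\ \ref{many} proves $\delta$.

I assumed that $Q$ commutes with the collapse operators, so that there would be one fact for all the surfaces to be right or wrong about. Suppose instead that any joint test is made after the other measurements, and that ``attributed'' means that the test is predicted to succeed with probability at least $1-\epsilon$. The proof of $\alpha$ is unchanged. For $\gamma$ and $\delta$, let $C_j(a)$ be the Choi matrix of the whole sequence of operations on particle $j$, summed over the complete histories which continue $a$. If $G$ is the operator for failure of the test and $\rho_0$ is the initial state, then ${\bf a}$ has probability $\Tr(\rho_0^T\otimes1)\bigotimes_jC_j(a_j)$, and ${\bf a}$ followed by failure has probability $\Tr(\rho_0^T\otimes G)\bigotimes_jC_j(a_j)$. Conjugating $C_j(a)$ by $C_j(\emptyset)^{-1/2}$ on its support, and absorbing the inverse factors into $\rho$ and $W$, restores eqs.\ \ref{tree} and \ref{attr}. So the upper bounds still hold, with $D$ replaced by $D^2$.

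Finally, let me comment on two recent papers. Polo-G\'omez, Perche and Mart\'{\i}n-Mart\'{\i}nez \cite{PPM} use both the union states and the cone states along a world-line, which they call ``recollections''. Nothing here conflicts with the statistical predictions of either, since the probabilities on each surface are correct. But if high probability is taken to mean possession of a property, the two are not on the same footing: a recollection has error at most $\epsilon$, while the joint states can have error as close to one as we please. Muci\~no, Okon, Sudarsky and Wiedemann \cite{MOSW} argue that properties should be read from covariantly defined local quantities, rather than from the state on an arbitrary surface. Statements $\beta$(iii) and $\gamma$ put a number on the risk of using arbitrary surfaces. Statements $\alpha$ and $\delta$ show that avoiding this risk does not require giving up non-local properties.

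I do not claim that the cone rule is the only one with a bound like eq.\ \ref{cones}. The same count of sign patterns applies to hyperplanes, and to the states of Hellwig and Kraus \cite{HK}, though these depend on outcomes outside the past of the point concerned. Nor do I know whether the powers in eq.\ \ref{cones} are the best possible, or how far $\gamma$ and $\delta$ extend to particles which continue to interact; $\alpha$ and $\beta$ hold for such particles as they stand.

\end{document}
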